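\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\op}{\mathrm{op}}

\title[Nodal volume distribution in shrinking balls]{Nodal volume distribution\\for arithmetic random waves in shrinking balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nodal volume of an arithmetic random wave has Gaussian fluctuations just above the Planck scale, and non-Gaussian fluctuations on the whole of $\T^2$ or $\T^3$. We study where one behaviour gives way to the other. On $\T^2$, for a density one set of energies, we find the variance and the limiting distribution of the nodal length at every scale above the Planck scale. There is a single transition, at $\cN\sqrt{\log\cN}$ wavelengths, where $\cN$ is the multiplicity. This proves a conjecture of Benatar, Marinucci and Wigman and identifies its critical exponent as $\frac12\log2$. On $\T^3$, for every admissible energy $4\pi^2n$, we prove a central limit theorem for the nodal area in balls of radius up to $n^{-1/6-\varepsilon}$. This range ends where the global fluctuations overtake those of Berry's model.
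\end{abstract}

\maketitle

\section{Introduction and framework}

\subsection{Toral eigenfunctions and local nodal volume}

Let $d\in\{2,3\}$, and let $S$ be the set of positive integers that are sums of $d$ squares. To $n\in S$ corresponds the Laplace eigenvalue $E_n=4\pi^2n$ of $\T^d=\R^d/\Z^d$, with frequencies and multiplicity
$$\Lambda_n=\{\lambda\in\Z^d:|\lambda|^2=n\},\qquad \cN_n=|\Lambda_n|.$$
For $d=3$ we call $n$ \emph{admissible} if $n\not\equiv0,4,7\pmod 8$; then $\cN_n=n^{1/2+o(1)}$.

An eigenfunction oscillates at the \emph{Planck scale} $n^{-1/2}$. We are interested in the volume of its zero set inside a ball $B(s)$ of radius $s=s_n<1/2$. Throughout the paper we assume that
\begin{equation}\label{planck}
s\sqrt n\to\infty .
\end{equation}

\subsection{Arithmetic random waves}

The \emph{arithmetic random wave} \cite{ORW,RW} is
$$f_n(x)=\frac1{\sqrt{\cN_n}}\sum_{\lambda\in\Lambda_n}a_\lambda e^{2\pi i\lambda\cdot x},$$
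with standard complex Gaussian coefficients, independent apart from the constraint $a_{-\lambda}=\overline{a_\lambda}$. Put
$$\cV_n={\rm Vol}(f_n^{-1}(0)),\qquad \cV_{n,s}={\rm Vol}(f_n^{-1}(0)\cap B(s)).$$
We write $\cL$ for $\cV$ when $d=2$, and $\cA$ when $d=3$. Stationarity gives ${\rm Cov}(\cV_{n,s},\cV_n)=|B(s)|\Var(\cV_n)$, so that
\begin{equation}\label{corr}
\Corr(\cV_{n,s},\cV_n)=|B(s)|\sqrt{\Var(\cV_n)/\Var(\cV_{n,s})}.
\end{equation}
If the directions of the frequencies equidistribute, then $f_n$, seen at the Planck scale, converges to Berry's isotropic random wave. The question is over how many wavelengths Berry's model describes the nodal fluctuations.

\subsection{Prior work on this model}

\subsubsection{Nodal length}
Along equidistributed sequences, Krishnapur, Kurlberg and Wigman \cite{KKW} and Marinucci, Peccati, Rossi and Wigman \cite{MPRW} proved, respectively, that
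\begin{equation}\label{global}
\Var(\cL_n)\sim\frac{E_n}{512\,\cN_n^2},\qquad \frac{\cL_n-\E[\cL_n]}{\sqrt{\Var(\cL_n)}}\stackrel{law}{\to}\frac{2-X_1^2-X_2^2}{2},
\end{equation}
with $X_1,X_2$ independent standard Gaussians. Berry's model behaves differently. In a disc of large radius $R$ its nodal length has variance of order $R^2\log R$ and is asymptotically Gaussian \cite{Berry,NPR}.

Benatar, Marinucci and Wigman \cite{BMW} showed that, for a density one set of $n$, the local length is fully correlated with $\cL_n$ as soon as $s>n^{-1/2+\varepsilon}$. They conjectured that there is an exponent $A_0$ such that the transition between the two regimes takes place at $s=(\log n)^{A_0}/\sqrt n$. Sartori \cite{Sar} extended the arithmetic regime down to a fixed power of $\log n$ above the Planck scale. Berry's regime is known to hold up to a much smaller power \cite{DNPR,Sar}. These results leave a gap, and \cite{Sar} raises the possibility of an intermediate phase.

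\subsubsection{Nodal area}
For admissible $n$, Benatar and Maffucci \cite{BM} proved that
\begin{equation}\label{global3}
\Var(\cA_n)\sim\frac{32}{375}\,\frac n{\cN_n^2},
\end{equation}
and Cammarota \cite{Cam} proved that the normalised area converges to $(5-\chi)/\sqrt{10}$, where $\chi$ has the chi-square law with five degrees of freedom. For Berry's model in a ball of radius $R$, the variance has order $R^3$ and the limit is Gaussian; see \cite{Gass}. One can transfer this to the torus by the equidistribution of lattice points, but the known rates reach only a very small power of $n$ above the Planck scale.

\section{Main results and outline of the proofs}

In dimension two we determine the fluctuations at all scales.

\begin{theorem}\label{th1}
Let $d=2$. There is a set $S'\subset S$ of relative density one such that, as $n\to\infty$ in $S'$, for every choice of radii satisfying \eqref{planck},
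\begin{equation}\label{var2}
\Var(\cL_{n,s})\sim\frac{s^2}{256}\log(s\sqrt n)+(\pi s^2)^2\frac{E_n}{512\,\cN_n^2}.
\end{equation}
If the ratio of the second term to the whole sum tends to $\alpha\in[0,1]$, then $\Corr(\cL_{n,s},\cL_n)\to\sqrt\alpha$ and
$$\frac{\cL_{n,s}-\E[\cL_{n,s}]}{\sqrt{\Var(\cL_{n,s})}}\stackrel{law}{\to}\sqrt{1-\alpha}\,X_0+\sqrt\alpha\;\frac{2-X_1^2-X_2^2}{2},$$
where $X_0,X_1,X_2$ are independent standard Gaussians.
\end{theorem}

The critical radius is therefore
$$s_n^*=\frac{\cN_n\sqrt{\log\cN_n}}{\sqrt n}=\frac{(\log n)^{\frac12\log2+o(1)}}{\sqrt n},\qquad n\in S'.$$
The central limit theorem holds if and only if $s/s_n^*\to0$, and full correlation holds if and only if $s/s_n^*\to\infty$. Thus the conjecture of \cite{BMW} is true with $A_0=\frac12\log2$, and the nodal length has no intermediate phase.

In dimension three the Gaussian regime is much longer, and no admissible energy has to be excluded.

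\begin{theorem}\label{th2}
Let $d=3$ and $\varepsilon>0$. As $n\to\infty$ through admissible values, for every choice of radii satisfying \eqref{planck} and $s\le n^{-1/6-\varepsilon}$,
$$\frac{\cA_{n,s}-\E[\cA_{n,s}]}{\sqrt{\Var(\cA_{n,s})}}\stackrel{law}{\to}X_0,\qquad \Corr(\cA_{n,s},\cA_n)\to0 .$$
Moreover
$$\frac{s^3}{\sqrt n}\ll\Var(\cA_{n,s})\le\frac{s^3}{\sqrt n}\Big(1+\frac{s^2n}{\cN_n}\Big)(s\sqrt n)^{o(1)}.$$
\end{theorem}

In particular the full correlation theorem of \cite{BMW} fails in dimension three. By \eqref{corr} and \eqref{global3} we always have $\Var(\cA_{n,s})\ge s^6n^{-o(1)}$. This exceeds Berry's order $s^3/\sqrt n$ once $s\ge n^{-1/6+\varepsilon}$. We expect the law of \cite{Cam} to hold from there on, but we do not prove it.

Both proofs start from the Wiener chaos expansion, as in \cite{MPRW,Cam}. On the whole torus the fourth chaos is a sum over quadruples of frequencies with sum zero. In a ball it also involves \emph{quasi-correlations}, that is, quadruples whose sum is merely small. The approach of \cite{BMW,Sar} is to show that there are none. Near $s_n^*$ there are many, and they must be counted with the correct constant. We bound their number from above on average over $n$ (Proposition \ref{prop}). We then show that nearly collinear quadruples alone attain this bound (Lemma \ref{lower}). Hence the non-degenerate part of the fourth chaos is, up to a small error, a sum of independent contributions from short arcs, and so it is asymptotically Gaussian.

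For $d=3$ we cannot count quasi-correlations asymptotically, so we prove the central limit theorem without knowing the variance. A second order Poincar\'e inequality reduces it to an operator norm bound for the Hessian of a smoothed nodal area. This bound comes from a count of close pairs of lattice points and from $\ell^2$ decoupling. The smoothing is justified by showing that the field never nearly repeats itself in our range (Lemma \ref{gap}).

\subsection{Notation}
We work in units of the wavelength. Write $\cN=\cN_n$ and $\Omega=\Lambda_n/\sqrt n$. Let $\mu$ and $\sigma$ be the uniform probability measures on $\Omega$ and on the unit sphere, and let $\widehat\nu(x)=\int e^{i\omega\cdot x}d\nu(\omega)$. The field
$$F(x)=f_n(x/\sqrt{E_n})=\cN^{-1/2}\sum_{\omega\in\Omega}a_\omega e^{i\omega\cdot x}$$
has covariance $r=\widehat\mu$. Put $R=s\sqrt{E_n}$ and $B=B(R)\subset\R^d$. The nodal volume of $F$ in $B$ is $V=E_n^{(d-1)/2}\cV_{n,s}$.

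The set $\Omega$ is invariant under signed permutations of the coordinates, so $Z(x)=(F(x),\sqrt d\,\nabla F(x))$ is a standard Gaussian vector. Let
$$\varrho(x)=\big\|\E[Z(x)Z(0)^T]\big\|_{\op}\in[0,1].$$
The entries of this matrix have the form $\widehat{g\mu}(x)$ with $|g|\le d$, and $\varrho$ is Lipschitz uniformly in $n$. We set
$$w_R(x)=\frac{|B\cap(B+x)|}{|B|},\qquad\text{so that}\qquad 0\le\widehat w_R(v)=\frac{|\widehat1_B(v)|^2}{|B|}\ll \frac{R^d}{(1+R|v|)^{d+1}}.$$
The weight $w_R$ is radial and increases with $R$. We write $A\ll A'$ for $A=O(A')$, and $A\lesssim A'$ if $A\ll_\gamma R^\gamma A'$ for every $\gamma>0$. When $d=2$ we identify $\R^2$ with $\mathbb C$ and put
$$\Delta=\log R+R^2/\cN^2.$$

\section{Lattice points on circles and spheres}

\subsection{Quasi-correlations on the circle}

Let $d=2$. For $p=4,6$ define
\begin{equation}\label{Mp}
M_p(R)=\int w_R\,r^p=\cN^{-p}\sum_{\Omega^p}\widehat w_R(\omega_1+\dots+\omega_p).
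\end{equation}
Four unit vectors in the plane have sum zero only if they cancel in pairs. There are $3\cN^2-3\cN$ such \emph{degenerate} quadruples. Let $M_4^*$ be the contribution of all the others, so that
\begin{equation}\label{Mstar}
M_4(R)=M_4^*(R)+3\pi R^2(\cN^{-2}-\cN^{-3}).
\end{equation}
For Berry's covariance $J=\widehat\sigma=J_0(|\cdot|)$, the Bessel asymptotics give
\begin{equation}\label{bessel}
\int w_RJ^4\sim\frac3\pi\log R,\qquad \int J^6<\infty.
\end{equation}

\begin{proposition}\label{prop}
There are a set $S'\subset S$ of relative density one and numbers $\varepsilon_n\to0$ with the following properties. Along $S'$ we have $\cN=(\log n)^{\frac12\log2+o(1)}$ and $\mu\to\sigma$ weakly, and for all $R\ge2$
$$M_4^*(R)\le\int w_RJ^4+\varepsilon_n\Delta,\qquad M_6(R)\le O(1)+\varepsilon_nR^2/\cN^2.$$
\end{proposition}

The proof is in Appendix \ref{appA}. For the matching lower bound, partition the circle into $K$ \emph{double arcs} $I=A\cup(-A)$, with $A$ an arc of length $\pi/K$. Let $M_I^*$ be the part of $M_4^*$ that comes from quadruples in $I^4$.

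\begin{lemma}\label{lower}
Let $R\to\infty$, and let $\Omega$ run through finite sets with $\Omega=-\Omega$ and $\mu\to\sigma$ weakly. If $K\to\infty$ slowly enough, then for every double arc
$$M_I^*(R)\ge\frac3{\pi K}\log R-O(\Delta/K^2).$$
In particular $M_4^*(R)\ge\frac3\pi\log R-o(\Delta)$.
\end{lemma}

\begin{proof}
First fix $K$ and $I$, and let $r_I=\widehat{1_I\mu}$, which is real. Average the rotations of $r_I$ against a Fej\'er kernel of fixed order. The result is $\widehat{g_\mu\sigma}$, where $g_\mu$ is a trigonometric polynomial of fixed degree, with $g_\mu(-\omega)=g_\mu(\omega)$, that converges to the Fej\'er mean $g$ of $1_I$. By stationary phase,
$$\widehat{g_\mu\sigma}(x)=g_\mu(x/|x|)\sqrt{\frac2{\pi|x|}}\cos(|x|-\pi/4)+O(|x|^{-3/2}).$$
Since $w_R$ is radial, Jensen's inequality gives
$$\int w_R\,r_I^4\ge\int w_R\,(\widehat{g_\mu\sigma})^4=\Big(\frac3\pi\int g^4d\sigma+o(1)\Big)\log R.$$
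As the order of the kernel grows, $\int g^4d\sigma\to1/K$. The degenerate quadruples contribute at most $3\pi R^2\mu(I)^2/\cN^2$ to the left side, and $\mu(I)\to1/K$. A diagonal argument now lets $K$ grow.
\end{proof}

\subsection{Close pairs on the sphere}

Let $d=3$ and let $n$ be admissible. We use two known results. The first is equidistribution \cite{Duke,DSP,GF}: for each $g\in C^\infty(\mathcal S^2)$ one has $\int g\,d(\mu-\sigma)=O_g(n^{-1/30})$; see \cite[Lemma 8]{PSB}. By the uniform boundedness principle there is an integer $k_0$ such that
\begin{equation}\label{duke}
\int g\,d\mu=\int g\,d\sigma+O(\|g\|_{C^{k_0}}n^{-1/30}).
\end{equation}
The second follows from Pall's formula (see \cite[Section 2]{BM}): for integers $|t|<n$,
\begin{equation}\label{pall}
\#\{(\lambda,\lambda')\in\Lambda_n^2:\lambda\cdot\lambda'=t\}\le n^{o(1)}\gcd(n,t)^{1/2}.
\end{equation}

\begin{lemma}\label{pairs}
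For all $\gamma>0$ and $T\ge1$,
$$\mu\otimes\mu\,\big(0<|\omega-\omega'|\le1/T\big)\ll_\gamma T^{-2+\gamma}.$$
\end{lemma}

\begin{proof}
If $T\le n^c$, with $c$ a small constant, apply \eqref{duke} to a smooth majorant of a cap. Otherwise sum \eqref{pall} over $0<n-t\le n/T^2$. This gives at most $n^{1+o(1)}/T^2$ pairs, and $n^{o(1)}=T^{o(1)}$.
\end{proof}

Majorising $1_B$ by a function with spectrum in $B(1/R)$ gives, for any coefficients $c_\omega$,
\begin{equation}\label{sieve}
\int_B\Big|\sum_\omega c_\omega e^{i\omega\cdot x}\Big|^2dx\ll R^3\sum_{|\omega-\omega'|\le1/R}|c_\omega c_{\omega'}|.
\end{equation}
The same bound holds on translates of $B$, and hence with the weight $W_R=(1+|x|/R)^{-100}$ in place of $1_B$.

\subsection{The covariance in dimension three}

Put $I_p(R)=\int_{|x|\le4R}\varrho^p$.

\begin{lemma}\label{moments}
For $1\le R\le\cN$ and $p=2,3,4$,
$$I_p(R)\lesssim R^{2-p/2}\,(1+R^2/\cN).$$
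\end{lemma}

\begin{proof}
The case $p=2$ follows from \eqref{sieve} and Lemma \ref{pairs}. For $p=4$, let $\nu=g\mu$ with $|g|\le3$, and split it into pieces $\nu_\theta$ supported on disjoint caps $\theta$ of diameter about $R^{-1/2}$. The decoupling theorem of Bourgain and Demeter \cite{BD} states that
$$\|\widehat\nu\|_{L^4(B(4R))}^2\lesssim\sum_\theta\|\widehat\nu_\theta\|_{L^4(W_R)}^2 .$$
As $|\widehat\nu_\theta|\le3\mu(\theta)$, the square of the right side is
$$\ll\Big(\sum_\theta\mu(\theta)\|\widehat\nu_\theta\|_{L^2(W_R)}\Big)^2\le\sum_\theta\mu(\theta)^2\sum_\theta\|\widehat\nu_\theta\|_{L^2(W_R)}^2\lesssim\frac1R\Big(R+\frac{R^3}\cN\Big),$$
by Lemma \ref{pairs} and \eqref{sieve}. The case $p=3$ follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{gap}
Let $\gamma,\eta>0$. For all large admissible $n$,
$$1-\varrho(x)\gg_{\gamma,\eta}(1+|x|)^{-\gamma},\qquad\eta\le|x|\le n^{2/5}.$$
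\end{lemma}

The proof is in Appendix \ref{appB}.

\section{Chaotic expansion of the local nodal volume}

\subsection{Wiener chaos expansion}

Formally $V=\int_B\phi(Z(x))dx$, where $\phi(z_0,z')=d^{-1/2}\delta_0(z_0)|z'|$. As in \cite{MPRW,Cam,BMW}, approximating $\delta_0$ gives the orthogonal expansion
$$V=\sum_{q\ge0}V[q],\qquad V[q]=\int_B\phi_q(Z(x))\,dx,$$
where $\phi_q$ is the part of degree $q$ of the Hermite series of $\phi$. It vanishes for odd $q$. The coefficients of $\delta_0$ in the orthonormal Hermite basis are bounded and $|z'|$ is square integrable, so $\|\phi_q\|_2\ll1$ in Gaussian $L^2$. Write $v_q=\E[V[q]^2]$.

We shall use Gebelein's inequality in the following form: if the Hermite series of $\psi$ and $\psi'$ have no terms of degree less than $q$, then
\begin{equation}\label{geb}
\big|\E[\psi(Z(0))\psi'(Z(x))]\big|\le\varrho(x)^q\|\psi\|_2\|\psi'\|_2 .
\end{equation}
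Indeed, on the $q$-th chaos the covariance acts through the $q$-th tensor power of $\E[Z(x)Z(0)^T]$.

\subsection{Second and fourth order chaos}

Let $m=\E[V]/|B|$; for $d=2$, $m=1/\sqrt8$. The variable $\phi_q(Z)$ is the Wick ordering, at $(a,b)=(F,\nabla F)$, of the term of degree $q$ in
\begin{align*}
\E\big[\delta_0(F+a)|\nabla F+b|\big]&=m\,e^{-a^2/2}\,{}_1F_1\Big(-\frac12;\frac d2;-\frac{d|b|^2}2\Big)\\
&=m+\frac m2(|b|^2-a^2)+\frac m8\Big(a^4-2a^2|b|^2-\frac d{d+2}|b|^4\Big)+\cdots.
\end{align*}
Green's formula gives $V[2]=\frac m2\int_{\partial B}F\,\partial_\nu F$, and so
\begin{equation}\label{v2}
v_2\ll\int_{\partial B}\int_{\partial B}\varrho(x-y)^2 .
\end{equation}
Expanding $F$ in plane waves, and denoting Wick products by colons, we get
\begin{equation}\label{V4}
V[4]=\cN^{-2}\sum_{\Omega^4}k(\omega_1,\dots,\omega_4)\,\widehat1_B(\omega_1+\dots+\omega_4)\,{:}a_{\omega_1}\cdots a_{\omega_4}{:}\,,
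\end{equation}
where, with $c_{ij}=\omega_i\cdot\omega_j$,
$$k=\frac m8\Big[1+\frac13\sum_{i<j}c_{ij}-\frac d{3(d+2)}(c_{12}c_{34}+c_{13}c_{24}+c_{14}c_{23})\Big].$$
In particular
\begin{equation}\label{kdeg}
k(\omega,-\omega,\omega',-\omega')=\frac m{12(d+2)}\big(1-d(\omega\cdot\omega')^2\big).
\end{equation}
Let $\mathcal Q\subset\Omega^4$ be invariant under permutations and under negation. The part of \eqref{V4} indexed by $\mathcal Q$ has variance
\begin{equation}\label{v4}
24\,|B|\,\cN^{-4}\sum_{\mathcal Q}k^2\,\widehat w_R(\omega_1+\dots+\omega_4),
\end{equation}
and disjoint sets $\mathcal Q$ give orthogonal parts.

\subsection{Higher order chaoses}

\begin{lemma}\label{tail}
Let $R\ge1$. For $p=4,6$,
\begin{equation}\label{tail1}
\sum_{q\ge p}v_q\ll R^d\int_{|x|\le4R}\varrho^p.
\end{equation}
For $0<\tau<1$, integers $\ell\ge1$ and small $\eta>0$,
\begin{equation}\label{tail2}
\sum_{q\ge1/\tau}v_q\ll_\ell R^d\eta^{d-1}+R^{2d}\,\tau^\ell\sup_{\eta\le|x|\le2R}(1-\varrho(x))^{-\ell-1}.
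\end{equation}
\end{lemma}

\begin{proof}
Let $C_q(x)=\E[\phi_q(Z(0))\phi_q(Z(x))]$, so that $v_q=|B|\int w_RC_q$ and $|C_q|\ll\varrho^q$. For $0\le t<1$ put $G_t=\sum_qt^qC_q$. By Mehler's formula, $G_t$ is the two-point Kac--Rice density of $F$ and $F_t=tF+\sqrt{1-t^2}F'$, with $F'$ an independent copy of $F$:
$$G_t(x)=\frac{\E\big[|\nabla F(0)||\nabla F_t(x)|\;\big|\;F(0)=F_t(x)=0\big]}{2\pi\sqrt{1-t^2r(x)^2}}.$$
Conditioning reduces Gaussian variances, so $0\le G_t\ll(1-r^2)^{-1/2}$, uniformly in $t$.

As in \cite{ORW}, the function $(1-r^2)^{-1/2}$ has bounded integral over every ball of small fixed radius $c$. This is clear unless $|r|\ge1-c$ somewhere in the ball, say with $r>0$. In that case $-\nabla^2r=\int\omega\omega^T\cos(\omega\cdot x)d\mu\ge\frac1{2d}{\rm Id}$ on the ball. Hence $1-r(x)\gg|x-x_1|^2$, where $x_1$ is the point of the ball at which $r$ is largest.

Now $G_t-\sum_{q<p}t^qC_q$ is $O(\varrho^p)$ where $\varrho\le1/2$, and $O((1-r^2)^{-1/2})$ everywhere. Since $\varrho$ is Lipschitz, the set $\{\varrho>1/2\}\cap B(2R)$ is covered by $O(\int_{|x|\le4R}\varrho^p)$ balls of radius $c$. Integrating and letting $t\to1$ gives \eqref{tail1}.

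For \eqref{tail2} put $u=1-\tau$ and consider
$$\sum_qt^q(1-u^q)^\ell C_q(x)=\sum_{j=0}^\ell(-1)^j\binom\ell jG_{tu^j}(x).$$
For $|x|\le\eta$ the right side is $O_\ell(1/|x|)$. Elsewhere the left side is $\ll\sum_q(q\tau)^\ell\varrho^q\ll_\ell\tau^\ell(1-\varrho)^{-\ell-1}$. Integrate, let $t\to1$, and use $1-u^q\ge1/2$ for $q\ge1/\tau$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Let $S'$ be the set given by Proposition \ref{prop}.

\subsection{Reduction to the fourth chaos}
By \eqref{v2}, $v_2\ll R^2$. Since $\widehat w_{4R}\ge0$, expanding as in \eqref{Mp} shows that $\int w_{4R}|\widehat{g\mu}|^6\ll M_6(4R)$ for bounded $g$. Also $w_{4R}\gg1$ on $B(4R)$. Hence \eqref{tail1} and Proposition \ref{prop} give
$$\Var(V-V[4])\ll R^2\big(1+M_6(4R)\big)=o(R^2\Delta).$$
Write $V[4]=V_{\rm deg}+V^*$, separating the degenerate quadruples in \eqref{V4} from the others.

\subsection{The degenerate part}
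By \eqref{kdeg}, $k(\omega,-\omega,\omega',-\omega')=-\frac m{48}{\rm Re}(\omega^2\overline{\omega'}^{\,2})$. If $\omega'\ne\pm\omega$, the corresponding Wick product is $(|a_\omega|^2-1)(|a_{\omega'}|^2-1)$. The $O(\cN)$ quadruples with $\omega'=\pm\omega$ are negligible by \eqref{v4}. There are three pairings, so
\begin{equation}\label{Vdeg}
V_{\rm deg}=\frac{m|B|}{16\,\cN}\big(2-|W|^2+o_{L^2}(1)\big),\qquad W=\frac1{\sqrt\cN}\sum_{\omega\in\Omega}\omega^2(|a_\omega|^2-1).
\end{equation}
Here we used that the terms of $|W|^2$ with $\omega'=\pm\omega$ add up to $\frac2\cN\sum(|a_\omega|^2-1)^2=2+o_{L^2}(1)$. Note that $\E|W|^2=2$ and $\E[W^2]=2\int\omega^4d\mu\to0$.

\subsection{The non-degenerate part}
Choose $K\to\infty$ as in Lemma \ref{lower}. Proposition \ref{prop} and \eqref{bessel} give $\sum_IM_I^*\le M_4^*\le\frac3\pi\log R+o(\Delta)$. Comparing with the lower bound for each $M_I^*$, we find
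\begin{equation}\label{squeeze}
\sum_IM_I^*=\frac3\pi\log R+o(\Delta),\qquad M_4^*-\sum_IM_I^*=o(\Delta),\qquad\max_IM_I^*=o(\Delta).
\end{equation}
Let $V_I^*$ be the part of $V^*$ indexed by $I^4$. By \eqref{v4} and \eqref{squeeze}, the difference $V^*-\sum_IV_I^*$ has variance $o(R^2\Delta)$, and so does each $V_I^*$, uniformly in $I$.

Suppose that a quadruple in $I=A\cup(-A)$ has two entries in each of $A$ and $-A$. Then $k=-m/48+O(1/K)$. All other quadruples in $I^4$ have sum of modulus at least $1$, where $\widehat w_R\ll1/R$. Therefore
\begin{equation}\label{varstar}
\sum_I\Var(V_I^*)=24\Big(\frac m{48}\Big)^2|B|\,\frac3\pi\log R+o(R^2\Delta)=\frac{R^2\log R}{256}+o(R^2\Delta).
\end{equation}

\subsection{Conclusion}
Split $W=\sum_IW_I$ according to the double arc containing $\omega$. The vectors
$$\big(V_I^*/\sqrt{R^2\Delta},\ {\rm Re}\,W_I,\ {\rm Im}\,W_I\big)$$
are centred and independent, and their variances tend to zero uniformly in $I$. Their entries lie in chaoses of order at most four, so hypercontractivity gives Lyapunov's condition. Moreover $V_I^*$ and $W_I$ are uncorrelated, as they lie in different chaoses.

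By the central limit theorem, $W\stackrel{law}{\to}X_1+iX_2$, while $V^*/\sqrt{R^2\Delta}$ is asymptotically Gaussian (possibly with variance zero) and independent of $W$. Each moment of $W$ is bounded, so $\Var(|W|^2)\to4$. Thus \eqref{Vdeg} and \eqref{varstar} give
$$\Var(V)\sim\frac{R^2\log R}{256}+\frac{|B|^2}{512\,\cN^2}.$$
Dividing by $E_n$ gives \eqref{var2}, and the limit law follows from the joint convergence just proved. The limit of the correlation follows from \eqref{corr} and \eqref{global}. \qed

\section{Proof of Theorem \ref{th2}}

Put $\Xi=R^{-1/2}+R^{3/2}/\cN$. The hypothesis on $s$ gives $\Xi\le R^{-c_0}$ for some $c_0=c_0(\varepsilon)>0$. Lemma \ref{moments} becomes
\begin{equation}\label{Is}
I_2\lesssim R^{3/2}\,\Xi,\qquad I_3\lesssim R\,\Xi,\qquad I_4\lesssim R^{1/2}\,\Xi.
\end{equation}
Write $\Sigma^2=\Var(V)$. We regard all random variables as functions of $\cN$ independent real standard Gaussians, with gradient $D$ and Hessian $D^2$.

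\subsection{Bounds for the variance}
By \eqref{kdeg} and the pigeonhole principle, there is a cap $A$ of fixed size such that $\mu(A)\gg1$ and $|k|\gg1$ on $A^2\times(-A)^2$. The sums $\omega_1+\omega_2$ with $\omega_1,\omega_2\in A$ lie in $O(R^3)$ cubes of diameter $1/R$. By Cauchy--Schwarz, the quadruples in $A^2\times(-A)^2$ with sum of modulus at most $1/R$ have $\mu^{\otimes4}$-measure $\gg R^{-3}$. For these $\widehat w_R\gg R^3$, so \eqref{v4} gives
\begin{equation}\label{lowvar}
\Sigma^2\ge v_4\gg R^3.
\end{equation}
The image of area measure on $\partial B\times\partial B$ under $(x,y)\mapsto x-y$ has density $O(R^2/|x|)$. So \eqref{v2} and Lemma \ref{moments}, applied on dyadic shells, give
$$v_2\lesssim R^2(1+R^2/\cN)=R^{5/2}\,\Xi .$$
Also $\sum_{q\ge4}v_q\ll R^3I_4$ by \eqref{tail1}. This proves the variance bounds. By \eqref{corr}, \eqref{global3} and \eqref{lowvar}, the correlation is $O(R^{3/2}/\cN)$, which tends to zero.

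\subsection{Smoothing}
Fix a small $\gamma>0$, and put $\tau=R^{-2\gamma}$ and $t=1-\tau^2$. Apply \eqref{tail2} and Lemma \ref{gap} with $\ell$ so large that $\gamma(\ell-1)>4$, and then let $\eta\to0$. This gives $\sum_{q\ge1/\tau}v_q=o(R^3)$. For $q<1/\tau$ we have $1-t^q\le\tau$. Consequently
\begin{equation}\label{smooth}
\Var(V-V[4]-U)=o(\Sigma^2),\qquad U=\int_B\psi(Z(x))\,dx,\quad\psi=\sum_{q\ge6}t^q\phi_q .
\end{equation}
Since $qt^{2q}\le\tau^{-2}$, we have $\E\|DU\|^2\le\tau^{-2}\Sigma^2$. By Mehler's formula, $\sum_{q\ge0}t^q\phi_q$ is the convolution of $\phi$ with a Gaussian of variance $1-t^2$, evaluated at $tz$. The function $\psi$ differs from it by a quartic polynomial with bounded coefficients. Hence, for an absolute constant $C$,
\begin{equation}\label{psi}
\|\nabla\psi\|_2\ll\tau^{-C},\qquad|\nabla^2\psi(z)|\ll\tau^{-C}(1+|z|^2).
\end{equation}

\subsection{Removing crowded frequencies}
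Let $b(\omega)=\mu\{\omega':|\omega'-\omega|\le1/R\}$. By \eqref{sieve}, for every $\Omega'\subset\Omega$,
\begin{equation}\label{sieve2}
\int_B\Big|\cN^{-1/2}\sum_{\omega\in\Omega'}c_\omega e^{i\omega\cdot x}\Big|^2dx\ll R^3\,\big(\max_{\Omega'}b\big)\sum|c_\omega|^2 .
\end{equation}
Call $\omega$ \emph{crowded} if $b(\omega)>b_0=R^{-3/2}\,\Xi^{1/2}$. Since $b_0\ge2/\cN$, Lemma \ref{pairs} shows that the crowded frequencies have $\mu$-measure
$$h\lesssim R^{-2}/b_0=R^{-1/2}\,\Xi^{-1/2}.$$
Let $\widetilde U$ be the average of $U$ over the coefficients of the crowded frequencies. These frequencies contribute $O(h)$ to each entry of $\E[Z(x)Z(y)^T]$, and $\nabla\psi$ has no Hermite terms of degree less than five. The Gaussian Poincar\'e inequality in the crowded coefficients, together with \eqref{geb} and \eqref{Is}, gives
\begin{equation}\label{crowd}
\E(U-\widetilde U)^2\ll h\,\|\nabla\psi\|_2^2\,R^3I_4\lesssim\tau^{-2C}\,\Xi^{1/2}R^3 .
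\end{equation}
The Hessian of $\widetilde U$ involves only frequencies with $b\le b_0$. The standard bound on Gaussian suprema gives $\E\sup_B|Z|^4\ll\log^2R$. So \eqref{psi} and \eqref{sieve2} yield
\begin{equation}\label{hessU}
\big(\E\|D^2\widetilde U\|_{\op}^2\big)^{1/2}\lesssim\tau^{-C}R^3b_0\ll\tau^{-C}\,\Xi^{1/2}\,\Sigma .
\end{equation}

\subsection{The Hessian of the fourth chaos}
Let $H=\R^{\cN}$, and let $e_j(x)\in H$ be the coefficient vector of $Z_j(x)$. The kernel $f\in H^{\otimes4}$ of $V[4]$ is a fixed linear combination of tensors $\int_Be_{j_1}(x)\otimes\dots\otimes e_{j_4}(x)\,dx$. As an operator $H^{\otimes a}\to H^{\otimes(4-a)}$, each of these factors through $L^2(B)$ by means of maps
$$H^{\otimes a}\to L^2(B),\qquad \xi\mapsto\langle\xi,e_{j_1}(\cdot)\otimes\dots\otimes e_{j_a}(\cdot)\rangle .$$
For $a=2,3$ such a map has squared norm at most $I_a$, by Schur's test. For $a=1$ its squared norm is $\ll R^3\max b$, by \eqref{sieve2}. Counting the pairs inside one cap, Lemma \ref{pairs} gives $\max b\lesssim1/R$. Hence the operator norms of $f$ for $a=1,2,3$ are all
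$$\lesssim I_2+(R^2I_3)^{1/2}\lesssim R^{3/2}\,\Xi^{1/2}.$$
The contraction $f\otimes_af$ is the product of one of these operators with its adjoint, and $\|f\|\le\Sigma$. So $\|f\otimes_af\|\lesssim\Xi^{1/2}\Sigma^2$. By \cite[Sections 4 and 5]{NPRe}, $\E\|D^2V[4]\|_{\op}^4\ll\sum_{a=1}^3\|f\otimes_af\|^2$. We conclude that
\begin{equation}\label{hess4}
\big(\E\|D^2V[4]\|_{\op}^2\big)^{1/2}\lesssim\Xi^{1/4}\,\Sigma .
\end{equation}

\subsection{Conclusion}
We use a variant of the second order Poincar\'e inequality of \cite{Cha,NPRe}. If $G$ is centred and smooth, with derivatives of polynomial growth, then
\begin{equation}\label{poinc}
d_{\rm TV}\Big(\frac G{\sqrt{\Var G}},X_0\Big)\ll\frac{(\E\|D^2G\|_{\op}^2)^{1/2}\,(\E\|DG\|^2)^{1/2}}{\Var G}.
\end{equation}
To see this, let $L$ be the Ornstein--Uhlenbeck generator and $\Gamma=\langle DG,-DL^{-1}G\rangle$. The left side is at most $2\,\E|\Gamma-\E\Gamma|/\Var G$ by \cite[Theorem 5.1.3]{NP}. The Gaussian $L^1$ Poincar\'e inequality gives $\E|\Gamma-\E\Gamma|\ll\E\|D\Gamma\|$. Now use the product rule, Cauchy--Schwarz, and the fact that replacing $G$ by $L^{-1}G$ increases neither of the two norms in \eqref{poinc} \cite[Lemma 5.3.7]{NP}.

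Take $G=V[4]+\widetilde U$. If $\gamma$ is small in terms of $c_0$, then \eqref{lowvar}, \eqref{smooth} and \eqref{crowd} give $\Var(V-G)=o(\Sigma^2)$. Also $\E\|DG\|^2\ll\tau^{-2}\Sigma^2$. By \eqref{hessU} and \eqref{hess4}, the right side of \eqref{poinc} is $\lesssim\tau^{-C-1}\,\Xi^{1/4}$. This tends to zero for small $\gamma$. \qed

\appendix

\section{Counting quasi-correlations: proof of Proposition \ref{prop}}\label{appA}

Choose $n$ uniformly in $S\cap[1,X]$, and put $Y=\log\log X$. By a diagonal argument it is enough to prove two things. The assertions on $\cN$ and $\mu$ hold in probability as $X\to\infty$. For each fixed $\varepsilon>0$ and all large $X$, the two inequalities hold for all $R$, with $\varepsilon$ in place of $\varepsilon_n$, with probability at least $1-\varepsilon$.

We first replace the arguments of the large prime factors of $n$ by independent uniform angles. This model is familiar; see \cite{Sar,KL}.

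\subsection{Reduction to independent angles}
Landau's theorem $|S\cap[1,X]|\sim cX/\sqrt{\log X}$ gives $\PP(l\mid n)\ll\sqrt{\log X}/l$ for every $l$. For $l\le X^{1/4}$ it gives $\PP(l\mid n)\ll1/l$. Indeed, the least multiple $l'\le l^2$ of $l$ that lies in $S$ also divides $n$, and $n/l'\in S$.

Let $P_0=\exp(Y^3)$, and let $n_0$ be the part of $n$ composed of primes up to $P_0$. Put $\Omega_0=\Lambda_{n_0}/\sqrt{n_0}$. Cut $(P_0,\infty)$ into consecutive intervals $(P,(1+\eta)P]$, with $\eta=(\log X)^{-2}$. The following hold with probability $1-o(1)$:
\begin{enumerate}
\item[(a)] $n=n_0p_1\cdots p_\kappa$, with primes $p_j\equiv1\pmod4$ lying in distinct intervals;
\item[(b)] $\log n_0\le Y^4$, and $n_0$ has at most $(\log Y)^2$ prime factors, counted with multiplicity;
\item[(c)] $\kappa=(\frac12+o(1))Y$;
\item[(d)] distinct points of $\Omega_0$ are at distance at least $Y^{-5}$.
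\end{enumerate}
For (a), sum $\PP(pp'\mid n)$ over $P_0<p\le p'\le(1+\eta)p$. Property (b) is Markov's inequality, the two means being $O(Y^3)$ and $O(\log Y)$. Property (c) follows from (b) and the normal order $\frac12\log\log n$ of the number of prime factors in $S$; see \cite{EH}.

For (d), the ratio of two points of $\Omega_0$ is a unit times $z/\bar z$, with $z\in\Z[i]$ and $|z|^2\mid n_0$. If (d) fails, the distance from $\arg z$ to $\frac\pi4\Z$ lies in $(0,Y^{-5}]$ for some such $z$. There are $O(Y^{-5}T^2)$ Gaussian integers with this property and $|z|\le T$. Summing $1/|z|^2$ over $|z|^2\le\exp(Y^4)$ gives a probability $O(1/Y)$.

Condition on $n_0$ and on the intervals containing the $p_j$. We may discard the classes that are not contained in $[1,X]$, since their members exceed $X(1+\eta)^{-Y}$. In every other class the $p_j$ are independent and uniform among the primes $\equiv1\pmod 4$ of their intervals. Let $\theta_j$ be the argument of a uniformly chosen Gaussian prime of norm $p_j$. Then
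\begin{equation}\label{model}
\Omega=\{\zeta e^{i\epsilon\cdot\theta}:\zeta\in\Omega_0,\ \epsilon\in\{\pm1\}^\kappa\},\qquad\cN=|\Omega_0|2^\kappa=2^{\kappa(1+o(1))}.
\end{equation}
This gives the size of $\cN$, which is constant on each class.

By a theorem of Kubilius \cite{Kub}, the number of Gaussian primes of norm at most $P$ in a sector of angle $\beta$ is $\frac{2\beta}\pi{\rm Li}(P)+O(Pe^{-c\sqrt{\log P}})$, uniformly in the sector. So the distribution function of $\theta_j$ is within $\exp(-c'Y^{3/2})$ of the uniform one. By the quantile coupling, we can make the $\theta_j$ independent and exactly uniform while moving them by less than any fixed power of $1/\cN$.

Below we evaluate the sums \eqref{Mp}, and their majorants with $R^2(1+R|v|)^{-3}$ in place of $\widehat w_R(v)$, only for $R\le\cN^{1.01}$. The coupling changes these by $o(1)$. We may therefore assume that the $\theta_j$ are independent and uniform. Then $\E|\int\omega^ld\mu|^2\le2^{-\kappa}$ for $l\ne0$, so $\mu\to\sigma$ in probability.

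\subsection{Expected number of quasi-correlations}
We claim that for $\cN^{0.99}\le R\le\cN^{1.01}$
\begin{equation}\label{means}
\begin{split}
\E[M_4^*(R)]&\le\int w_RJ^4+O(R/\cN+\cN^{-1/10}),\\
\E[M_6(R)]&\le\int w_RJ^6+O(\cN^{-1/10}).
\end{split}
\end{equation}
Index a $p$-tuple by pairs $(\zeta_i,\epsilon_i)$ as in \eqref{model}. Call the rank of $\epsilon_1,\dots,\epsilon_p$ the \emph{rank} of the tuple, and put $v=\sum\omega_i$. If the rank is $p$, the $\omega_i$ are independent and uniform. These tuples contribute at most $\int w_RJ^p$.

For the other tuples let $Q(u)=\PP(|v|\le u)$, $0<u\le1$. Suppose that a family makes up a proportion $\beta$ of all tuples and satisfies $Q(u)\le Au^a$, with $a<3$ and $A\ge1$. Then its expected contribution to $M_p$, and to the majorant of $M_p$, is
\begin{equation}\label{rule}
\ll\beta AR^{2-a}.
\end{equation}
We use four facts.

\begin{enumerate}
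\item[(F1)] The tuples of rank at most $j$ have proportion at most $\cN^{j-p+o(1)}$. Indeed, the $\kappa$ columns of the sign matrix then lie in one of finitely many subspaces, each containing at most $2^j$ sign vectors.

A tuple of rank $p-1$ has a unique linear relation up to scaling; let $l$ be the size of its support. Then $l\ne3$, since three pairwise non-proportional sign vectors are independent. By Erd\H os's Littlewood--Offord bound \cite{Erd}, the proportion of such tuples is $O((3/8)^\kappa)\ll\cN^{-1.41}$ for $l=4$, and $O((5/16)^\kappa)\ll\cN^{-1.67}$ for $l=5,6$. The $\omega_i$ outside the support are uniform, and independent of each other and of the rest.

\item[(F2)] The sum of two independent uniform unit vectors has density $\pi^{-2}|y|^{-1}(4-|y|^2)^{-1/2}$. Hence $\PP(|z+\omega+\omega'|\le u)\ll\min(u,u^{3/2}|z|^{-1/2})$ for fixed $z$.

\item[(F3)] By (d), each $|\omega_i+\omega_j|$ is identically zero, or a constant at least $Y^{-5}=\cN^{-o(1)}$, or distributed as $|1+\omega|$ with $\omega$ uniform.

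\item[(F4)] Suppose that a trigonometric polynomial has at most $j\ge2$ terms, one of them with a coefficient of modulus $1$. By Nazarov's inequality \cite{Naz}, its modulus is at most $u$ on a set of measure $O_j(u^{1/(j-1)})$.
\end{enumerate}

\emph{Non-degenerate quadruples.} For unit complex numbers,
\begin{equation}\label{factor}
|\omega_1+\omega_2|\,|\omega_1+\omega_3|\,|\omega_2+\omega_3|=\big||\omega_1+\omega_2+\omega_3|^2-1\big|,
\end{equation}
and the right side is at most $3u$ when $|v|\le u$.
\begin{itemize}
\item Rank $3$, $l=2$, with support $\{1,2\}$, say. The tuples with $\omega_1+\omega_2\equiv0$ have proportion $O(1/\cN)$ and $Q(u)\ll u$, so they contribute $O(R/\cN)$. For the others, (F2) and (F3) give $Q(u)\le\cN^{o(1)}u^{3/2}$.
\item Rank $3$, $l=4$. Here $\omega_1,\omega_2,\omega_3$ are independent and uniform. The three factors in \eqref{factor} are pairwise independent. One of them is at least $1$, because their squares add up to at least $3$. So $Q(u)\ll u\log(2/u)\ll u^{0.9}$.
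\item Rank at most $2$. If no factor in \eqref{factor} vanishes identically, (F3) gives $Q(u)\le\cN^{o(1)}u^{1/3}$. If one does, then $v$ is the sum of the other two vectors, and (F3) gives the same bound.
\end{itemize}
By (F1) and \eqref{rule}, apart from the term $O(R/\cN)$, these contribute at most
$$\cN^{o(1)}\big(R^{1/2}\cN^{-1}+R^{1.1}\cN^{-1.41}+R^{5/3}\cN^{-2}\big)\ll\cN^{-1/10}.$$

\emph{Sextuples.}
\begin{itemize}
\item Rank $5$, $l=2$. Apply (F2) to two of the four vectors outside the support, and average $|z|^{-1/2}$ over a third. This gives $Q(u)\ll u^{3/2}$.
\item Rank $5$, $l=4$. Here (F2) gives $Q(u)\ll u$.
\item Rank $5$, $l\ge5$. Choose indices $i,j$ whose coefficients in the relation are non-zero and have the same sign. There is $y\in\Z^\kappa$ orthogonal to the other four sign vectors, such that $\epsilon_i\cdot y$ and $\epsilon_j\cdot y$ are non-zero and of opposite signs. Along $\theta+ty$ the sum $v$ has at most three terms, so (F4) gives $Q(u)\ll u^{1/2}$.
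\item Rank $4$. At least four of the $\epsilon_i$ are distinct, so one occurs only once. Along $\theta+ty$, for a generic $y\in\Z^\kappa$, (F4) gives $Q(u)\ll u^{1/5}$.
\item Rank at most $3$. We use $Q(u)\le1$.
\end{itemize}
These contribute at most
$$\cN^{o(1)}\big(R^{1/2}\cN^{-1}+R\,\cN^{-1.41}+R^{3/2}\cN^{-1.67}+R^{9/5}\cN^{-2}+R^2\cN^{-3}\big)\ll\cN^{-1/10},$$
which proves \eqref{means}.

For tuples of full rank, \eqref{bessel} gives $Q(u)\ll u^2\log(2/u)$ if $p=4$, and $Q(u)\ll u^2$ if $p=6$. So in the same range of $R$ we also have
\begin{equation}\label{major}
\E\Big[\cN^{-4}\sideset{}{^*}\sum_{\Omega^4}(1+R|v|)^{-3}\Big]\ll\frac{\log R+R/\cN}{R^2},\qquad\E\Big[\cN^{-6}\sum_{\Omega^6}(1+R|v|)^{-3}\Big]\ll\frac1{R^2},
\end{equation}
where the star excludes the degenerate quadruples.

\subsection{Uniformity in the radius}
The average of $r$ over any circle centred at $0$ equals $J$. By Jensen's inequality, the excess
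$$\mathcal E_p(R)=\int w_R\,(r^p-J^p)$$
is non-negative and non-decreasing in $R$. Let $R_*=\cN\sqrt{\log\cN}$, and fix a large $T$.

By \eqref{means} and \eqref{Mstar}, both $\mathcal E_4(\cN^{0.99})$ and $\mathcal E_6(R_*)$ tend to zero in probability. By monotonicity this proves the bound on $M_4^*$ for $R\le\cN^{0.99}$, and the bound on $M_6$ for $R\le R_*$.

Next let $R=uR_*$ with $u>0$ fixed. The non-negative variable $M_4^*(R)/\log\cN$ has mean at most $3/\pi+o(1)$, by \eqref{means}. It is at least $3/\pi-o(1)$ with probability $1-o(1)$, by Lemma \ref{lower}. So it tends to $3/\pi$ in probability, and $\mathcal E_4(uR_*)/\log\cN\to3\pi u^2$. By monotonicity this convergence is uniform for $0<u\le T$. With \eqref{Mstar}, it gives $M_4^*(R)=\int w_RJ^4+o_\PP(\log R)$ uniformly for $\cN^{0.99}\le R\le TR_*$.

Finally, the sums in \eqref{major} decrease with $R$, and they dominate $M_4^*(R)/R^2$ and $M_6(R)/R^2$ up to a constant. Apply Markov's inequality to the first at $TR_*$ and to the second at $R_*$. With probability $1-O(1/T)-o(1)$ we get
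$$M_4^*(R)\le\frac{R^2}{T\cN^2}\quad(R\ge TR_*),\qquad M_6(R)\le\frac{R^2}{\cN^2\sqrt{\log\cN}}\quad(R\ge R_*).$$
Taking $T$ large in terms of $\varepsilon$ completes the proof. \qed

\section{The field does not repeat itself: proof of Lemma \ref{gap}}\label{appB}

By the definition of $\varrho$,
\begin{equation}\label{pq}
2(1-\varrho(x))=\min_{p,q}\int|p(\omega)e^{i\omega\cdot x}-q(\omega)|^2d\mu(\omega),
\end{equation}
where $p$ and $q$ have the form $\alpha_0+i\sqrt3\,\alpha'\cdot\omega$, with $(\alpha_0,\alpha')$ a real unit vector.

Let $\varrho_\infty$ be the function obtained by replacing $\mu$ with $\sigma$. It is continuous and tends to zero at infinity. It is less than $1$ for $x\ne0$, since $e^{i\omega\cdot x}$ is not a rational function on a great circle through $x/|x|$. By \eqref{duke}, $\varrho-\varrho_\infty\to0$ uniformly for $|x|\le n^{c_1}$, if $c_1>0$ is small. This proves the lemma in that range.

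Now let $n^{c_1}\le|x|\le n^{2/5}$, and suppose that $1-\varrho(x)\le\delta=|x|^{-\gamma}$. In this appendix subscripts denote coordinates. We may assume that $|x_1|\ge|x|/2$. Let $\omega^*=(-\omega_1,\omega_2,\omega_3)$. For the minimisers in \eqref{pq} put $P(\omega)=p(\omega)\overline{p(\omega^*)}$ and $Q(\omega)=q(\omega)\overline{q(\omega^*)}$. As $\mu$ is invariant under $\omega\mapsto\omega^*$,
$$\|Pe^{2i\omega_1x_1}-Q\|_{L^2(\mu)}\ll\sqrt\delta .$$
By compactness, $\|P\|_{L^2(\sigma)}\gg1$.

On the sphere, every polynomial of degree at most two is a sum of terms $a(\omega_1)Y(\omega)$, where $\deg a\le2$ and
$$Y\in\{1,\ \omega_2,\ \omega_3,\ \omega_2\omega_3,\ \omega_2^2-\omega_3^2\}.$$
The measure $\mu$ is invariant under signed permutations of $\omega_2,\omega_3$. So the five spaces of functions $g(\omega_1)Y(\omega)$, with $g$ arbitrary, are mutually orthogonal in $L^2(\mu)$. Hence for some $Y$
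$$\big\|Y\cdot\big(a(\omega_1)e^{2i\omega_1x_1}-b(\omega_1)\big)\big\|_{L^2(\mu)}\ll\sqrt\delta,$$
where $a,b$ have degree at most two and bounded coefficients, and some coefficient of $a$ has modulus $\gg1$. By equidistribution and compactness, $|Y|\gg1$ and $|a(\omega_1)|\gg1$ on a set of $\mu$-measure at least $1/2$. By Chebyshev's inequality, for at least $\cN/4$ points $\lambda\in\Lambda_n$ the number $u=\lambda_1/\sqrt n$ satisfies
\begin{equation}\label{bohr}
|a(u)|\gg1,\qquad|e^{2iux_1}-b(u)/a(u)|\ll\sqrt\delta .
\end{equation}

Cover $[-1,1]$ by $O(|x|)$ intervals of length $1/|x_1|$. Between two solutions of \eqref{bohr} in one interval, $b/a$ changes by $O(1/|x|)$. So all the solutions in that interval lie in a subinterval of relative length $O(\sqrt\delta+1/|x|)$. The number of possible values of $\lambda_1$ is therefore
$$\ll|x|+\sqrt n\,(\sqrt\delta+1/|x|)\ll n^{1/2-c_2}$$
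for some $c_2=c_2(\gamma)>0$. By the divisor bound for sums of two squares, each value is taken by at most $n^{o(1)}$ points of $\Lambda_n$. This contradicts $\cN=n^{1/2+o(1)}$. \qed

\begin{thebibliography}{99}

\bibitem{BM} J.~Benatar and R.~W.~Maffucci. Random waves on $\T^3$: nodal area variance and lattice point correlations. {\it Int. Math. Res. Not.}, (2019), 3032--3075.

\bibitem{BMW} J.~Benatar, D.~Marinucci and I.~Wigman. Planck-scale distribution of nodal length of arithmetic random waves. {\it J. Anal. Math.}, {\bf 141}, (2020), 707--749.

\bibitem{Berry} M.~V.~Berry. Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature. {\it J. Phys. A}, {\bf 35}, (2002), 3025--3038.

\bibitem{BD} J.~Bourgain and C.~Demeter. The proof of the $l^2$ decoupling conjecture. {\it Ann. of Math.}, {\bf 182}, (2015), 351--389.

\bibitem{Cam} V.~Cammarota. Nodal area distribution for arithmetic random waves. {\it Trans. Amer. Math. Soc.}, {\bf 372}, (2019), 3539--3564.

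\bibitem{Cha} S.~Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. {\it Probab. Theory Related Fields}, {\bf 143}, (2009), 1--40.

\bibitem{DNPR} G.~Dierickx, I.~Nourdin, G.~Peccati and M.~Rossi. Small scale CLTs for the nodal length of monochromatic waves. {\it Comm. Math. Phys.}, {\bf 397}, (2023), 1--36.

\bibitem{Duke} W.~Duke. Hyperbolic distribution problems and half-integral weight Maass forms. {\it Invent. Math.}, {\bf 92}, (1988), 73--90.

\bibitem{DSP} W.~Duke and R.~Schulze-Pillot. Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids. {\it Invent. Math.}, {\bf 99}, (1990), 49--57.

\bibitem{Erd} P.~Erd\H os. On a lemma of Littlewood and Offord. {\it Bull. Amer. Math. Soc.}, {\bf 51}, (1945), 898--902.

\bibitem{EH} P.~Erd\H os and R.~R.~Hall. On the angular distribution of Gaussian integers with fixed norm. {\it Discrete Math.}, {\bf 200}, (1999), 87--94.

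\bibitem{Gass} L.~Gass. Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points. {\it arXiv:2501.07356}.

\bibitem{GF} E.~P.~Golubeva and O.~M.~Fomenko. Asymptotic distribution of lattice points on the three-dimensional sphere. {\it Zap. Nauchn. Sem. LOMI}, {\bf 160}, (1987), 54--71.

\bibitem{KKW} M.~Krishnapur, P.~Kurlberg and I.~Wigman. Nodal length fluctuations for arithmetic random waves. {\it Ann. of Math.}, {\bf 177}, (2013), 699--737.

\bibitem{Kub} J.~Kubilius. The distribution of Gaussian primes in sectors and contours. {\it Leningrad. Gos. Univ. U\v c. Zap. Ser. Mat. Nauk}, {\bf 137}, (1950), 40--52.

\bibitem{KL} P.~Kurlberg and S.~Lester. Poisson spacing statistics for lattice points on circles. Preprint, (2021).

\bibitem{MPRW} D.~Marinucci, G.~Peccati, M.~Rossi and I.~Wigman. Non-universality of nodal length distribution for arithmetic random waves. {\it Geom. Funct. Anal.}, {\bf 26}, (2016), 926--960.

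\bibitem{Naz} F.~L.~Nazarov. Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. {\it Algebra i Analiz}, {\bf 5}, no. 4, (1993), 3--66.

\bibitem{NP} I.~Nourdin and G.~Peccati. {\it Normal Approximations with Malliavin Calculus}. Cambridge University Press (2012).

\bibitem{NPRe} I.~Nourdin, G.~Peccati and G.~Reinert. Second order Poincar\'e inequalities and CLTs on Wiener space. {\it J. Funct. Anal.}, {\bf 257}, (2009), 593--609.

\bibitem{NPR} I.~Nourdin, G.~Peccati and M.~Rossi. Nodal statistics of planar random waves. {\it Comm. Math. Phys.}, {\bf 369}, (2019), 99--151.

\bibitem{ORW} F.~Oravecz, Z.~Rudnick and I.~Wigman. The Leray measure of nodal sets for random eigenfunctions on the torus. {\it Ann. Inst. Fourier}, {\bf 58}, (2008), 299--335.

\bibitem{PSB} A.~Palczewski, J.~Schneider and A.~V.~Bobylev. A consistency result for a discrete-velocity model of the Boltzmann equation. {\it SIAM J. Numer. Anal.}, {\bf 34}, (1997), 1865--1883.

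\bibitem{RW} Z.~Rudnick and I.~Wigman. On the volume of nodal sets for eigenfunctions of the Laplacian on the torus. {\it Ann. Henri Poincar\'e}, {\bf 9}, (2008), 109--130.

\bibitem{Sar} A.~Sartori. Spectral quasi correlations and phase transitions for the nodal length of arithmetic random waves. {\it Int. Math. Res. Not.}, (2022), 8472--8507.

\end{thebibliography}
\end{document}
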